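\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\EM}{\mathcal M}
\newcommand{\EN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mom}{\mathbf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title[Moments and distribution of divisor sums]{Higher moments and distribution of sums of divisor functions in $\fq[t]$}
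\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keating, Rodgers, Roditty-Gershon and Rudnick found the variance of sums of the divisor function $d_k$ over short intervals in $\fq[t]$ as $q\to\infty$. In large characteristic we find the higher moments. Away from the phase transitions of the variance, their main terms are exactly Gaussian up to an order proportional to the degree. We also find the limiting distribution throughout the range of interval lengths. It is the law of a weighted sum of traces of symplectic or orthogonal random matrices, and it becomes Gaussian as the degree grows.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the higher moments and the value distribution of sums of divisor functions over short intervals in $\fq[t]$, when $q$ is large.

\subsection{Classical theory}
Let $\Delta_k(x;H)$ be the remainder term in the sum of $d_k$ over $[x,x+H]$, where $x\asymp X$ and $H<X^{1-1/k}$. Its mean square is known for $k=2$ \cite{Ju,Iv}. For $k\ge3$ it is known near the top of this range, in general conditionally \cite{Le}. Lester and Yesha \cite{LY} proved a Gaussian law for $k=2$ when $H$ is just below $X^{1/2}$, and that law is conjectured for all $X^\epsilon<H<X^{1/2-\epsilon}$. There are Gaussian laws for arithmetic progressions in similarly narrow ranges \cite{FGKM,KR}.

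\subsection{Divisor functions in $\fq[t]$}
Let $p$ be the characteristic of $\fq$, and $\EM_n$ the set of monic polynomials of degree $n$. For $k\geq 2$, $A\in\EM_n$ and $0\le h\le n-4$, put
\[
I(A;h)=\{f:\deg(f-A)\le h\},\qquad H=q^{h+1},\qquad N=n-h-2,
\]
\[
\Delta_k(A;h)=\sum_{f\in I(A;h)}d_k(f)-H\binom{n+k-1}{k-1}.
\]
The range of interest is $n\le kN$, since $\Delta_k$ vanishes otherwise. The main theorem of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} states that in this range, for $h\le n-5$,
\begin{equation}\label{var}
\frac1{q^n}\sum_{A\in\EM_n}\Delta_k(A;h)^2=H\big(I_k(n;N)+O(q^{-1/2})\big).
\end{equation}
Here $I_k(n;N)$ is the mean square over $U(N)$ of the coefficient of $x^n$ in $\det(1+xU)^k$. By the dual Cauchy identity for Schur functions,
\begin{equation}\label{Ik}
I_k(n;N)=\sum_{\lambda\vdash n,\ \lambda_1\le N}s_\lambda(1^k)^2 .
\end{equation}

Rodgers \cite{Ro} extended \eqref{var} to all factorization functions, and Yiasemides \cite{Yi} computed the variance exactly for $k=2$. For the $r$th moment, Hast and Matei \cite{HM} obtained bounds of order $H^{r-1}$ for such functions when $p>n$, and suggested that the true order is $H^{r/2}$. Sawin \cite{Sa} proved $\Delta_k\ll\sqrt{qH}$ for $p>n$, which with \eqref{var} gives the bound $O(q^{r/2-1}H^{r/2})$.

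We obtain an asymptotic formula. Let $\mom_r$ be the $r$th moment of a standard Gaussian.

\begin{theorem}\label{thm:moments}
Let $r\ge2$ and $n\le kN$, and suppose that $n$ is at distance at least $2r(k+2)^2$ from every multiple of $N$. There is $p_0(n)$ such that for $p>p_0(n)$,
\[
\frac1{q^n}\sum_{A\in\EM_n}\Delta_k(A;h)^r
=H^{r/2}\Big(\mom_r\,I_k(n;N)^{r/2}+O_{k,n}(q^{-1/2})\Big).
\]
\end{theorem}

For given $n$ and $r$, the hypothesis omits only $O_k(r)$ values of $h$. If $h\sim\delta n$ with $0<\delta<1-1/k$, and $\delta$ is not one of the transition points $1-1/j$, it allows all $r$ up to a constant multiple of $n$. Some restriction is necessary. When $N\mid n$ and $h$ is even, the fourth moment is $\gg qH^2$ (Remark~\ref{rem:div}).

The Gaussian law needs no restriction at the interior transition points.

\begin{theorem}\label{thm:gauss}
Fix $k\ge2$. Let $n\to\infty$, and let $h$ and $q$ vary subject to $n\le kN-2$, $p>n$ and $(\log q)/n\to\infty$. Then for every real $x$,
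\[
\frac1{q^n}\#\Big\{A\in\EM_n:\frac{\Delta_k(A;h)}{\sqrt{H\,I_k(n;N)}}\le x\Big\}
\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,du .
\]
\end{theorem}

This is the large $q$ analogue of the conjecture above, for every $k$.

\subsection{Matrix integrals}
Both theorems come from an exact limit law for fixed $n$ and $h$. Call $\lambda\vdash n$ \emph{admissible} if $\lambda_1\le N$, and put
\[
\beta(\lambda)=\sum_i\lambda_i(N-\lambda_i).
\]
An admissible $\lambda$ is \emph{large} if $\beta(\lambda)>0$ when $h$ is even, and if $\beta(\lambda)>N+1$ when $h$ is odd. Otherwise it is \emph{small}. If $\lambda_1<N$ then $\beta(\lambda)\ge n$, so $\lambda$ is large. For $N\ge6$, a small partition has at most one row shorter than $N$, and that row has length $1$ or $N-1$. There is then at most one small partition, and none unless $n\equiv0,\pm1\pmod N$.

\begin{theorem}\label{thm:law}
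Let $p>n$. There are integers $R_\lambda$, indexed by the admissible partitions and independent of $q$, and a compact set $\cK_q$ of tuples of matrices $(g_\lambda)$, with the following properties.
\begin{enumerate}
\item[(a)] If $\lambda$ is large then $R_\lambda\ge\max(2,\lambda_1-1)$.
\item[(b)] For even $h$, we have $\cK_q=\prod_\lambda\USp(R_\lambda)$, with $R_\lambda=0$ for small $\lambda$. For odd $h$, the set $\cK_q$ is a finite union of cosets of $\prod_{\lambda\ \mathrm{large}}\SO(R_\lambda)$ in $\prod_\lambda O(R_\lambda)$.
\item[(c)] For all $B\in\EM_n$ outside a set of density at most $n^24^n/q$, and all $r\ge1$,
\[
\frac1{qH}\sum_{A\in I(B;h+1)}\Big(\frac{\Delta_k(A;h)}{\sqrt H}\Big)^r
=\int_{\cK_q}\Big(\sum_\lambda s_\lambda(1^k)\tr g_\lambda\Big)^r dg+O\Big(\frac{2^{(k+1)rn}}{\sqrt q}\Big).
\]
Here $dg$ is normalized Haar measure and the implied constant is absolute. If $h$ is even and $N\mid n$, one of the $q$ subintervals of $I(B;h+1)$ is left out of the sum.
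\end{enumerate}
\end{theorem}

Thus the limit law already holds among the $q$ short intervals inside almost any single interval of size $qH$.

\subsection{Method and limitations}
We use the decomposition of $d_k$ into characters of the symmetric group from \cite{Ro}, and the varieties of ordered roots from \cite{HM,Sa}. There are two new ingredients.

The first is the determination of the connected monodromy group for all partitions together (Theorem~\ref{thm:mono}). As in Beauville's work on complete intersections \cite{Be}, we extract information from a singular fibre. Here it removes one box from each partition. Independence of the different partitions follows by Goursat's lemma, in the manner of \cite[\S1.8]{Ka1}.

The second is a bound for the number of intervals on which $\Delta_k$ is as large as $\sqrt{qH}$ (Proposition~\ref{prop:codim}). It uses the infinitesimal Noether--Lefschetz method of Green and Voisin \cite{Gr,Vo}, applied at a point with extra symmetry as in \cite{Mo}.

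We need $p>n$ throughout, so we prove nothing for fixed $q$ and $n\to\infty$. We also do not make $p_0(n)$ explicit.

\section{The divisor functions in short intervals}\label{sec:SI}

Put $d=h+1$ and $m=N+1$, so that $n=m+d$. All fields have characteristic $0$ or $p>n$. We often use the following consequence of the Vandermonde determinant.
\begin{equation}\label{V}
\begin{gathered}
\text{If $x_1,\dots,x_s$ are distinct and nonzero, and}\\
\text{$\textstyle\sum_ic_ix_i^j=0$ for $1\le j\le s$, then all $c_i=0$.}
\end{gathered}
\end{equation}

\subsection{An expression for $\Delta_k$}
Let $p_j(a)=a_1^j+\dots+a_n^j$. By Newton's identities, a short interval is specified by the first $m$ power sums of the roots. We identify it with the point $A=(A_1,\dots,A_m)=(A',A_m)$, and set
\[
X_A=\{a\in\mathbb A^n:p_j(a)=A_j\text{ for }1\le j\le m\}.
\]
Let $\bar X_A\subset\mathbb P^n$ be given by $p_j(a)=A_jz^j$. Its section $Y$ by $z=0$ does not depend on $A$. The differentials $dp_1,\dots,dp_m$ are dependent exactly where the $a_i$ take at most $N$ distinct values. By \eqref{V}, $Y$ is therefore smooth of dimension $d-1$. Hence $\bar X_A$ is a complete intersection of dimension $d$, smooth along $Y$.

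Let $\sigma_\lambda$ be the irreducible representation of $\fS_n$ indexed by $\lambda$, with $\sigma_{(n)}$ trivial. For a representation $W$ write $W_\lambda=\Hom_{\fS_n}(\sigma_\lambda,W)$. Write $\lambda'$ for the conjugate partition and $K_{\lambda\nu}$ for the Kostka numbers. Define
\[
\EN_\lambda(A)=\sum_i(-1)^i\tr\big(\mathrm{Frob}_q\mid H^i_c(X_A)_\lambda\big).
\]
Given a composition $\alpha$ of $n$, the tuples of monic polynomials of degrees $\alpha_i$ whose product lies in the interval are the rational points of $X_A/\fS_\alpha$. By Young's rule there are $\sum_\lambda K_{\lambda\alpha}\EN_\lambda(A)$ of them. Summing over $\alpha$ and using $\EN_{(n)}=H$ gives
\begin{equation}\label{dec}
\Delta_k(A;h)=\sum_{\lambda\ne(n)}s_\lambda(1^k)\,\EN_\lambda(A).
\end{equation}
From now on $\lambda\ne(n)$.

Let $U$ be the set of $A$ with $\bar X_A$ smooth. Over $\C$, let $E_\lambda=H^d(\bar X_A,\R)_\lambda$ and $R_\lambda=\dim E_\lambda$. This is a polarized variation of Hodge structure on $U$ with an invariant lattice. Its form is alternating for odd $d$ and symmetric for even $d$. We use the same symbol for the corresponding $\ell$-adic sheaf. By the weak Lefschetz theorem, for $A\in U$ the group $H^i_c(X_A)_\lambda$ vanishes unless $i=d$, and
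\begin{equation}\label{seq}
0\to H^{d-1}(Y)_\lambda\to H_c^d(X_A)_\lambda\to E_\lambda\to0
\end{equation}
is exact.

Let $\Gamma$ be the image of $\pi_1(U(\C))$ in $\prod_\lambda GL(E_\lambda)$, let $G$ be its Zariski closure, and let $\fg$ be the real Lie algebra of $G$. By \cite[\S4.2]{De1}, the representations $E_\lambda$ and the algebra $\fg$ are semisimple.

\subsection{The discriminant}

\begin{lemma}\label{lem:disc}
There are polynomials $P(A)$ and $Q(A')$ over $\Z[1/n!]$ with the following properties.
\begin{enumerate}
\item[(a)] $P$ is monic in $A_m$ of degree $\binom{n-1}{N-1}$, and $U=\{P\ne0\}$. Every $\bar X_A$ has at most isolated singularities.
\item[(b)] $Q$ has degree at most $n^24^n$ and is nonzero modulo every $p>n$.
\item[(c)] If $Q(A')\ne0$, the roots of $P(A',\cdot)$ are distinct. The singularities over each root form one $\fS_n$-orbit of ordinary double points, with stabilizer $\fS_\nu$ for some $\nu\vdash n$ having exactly $N$ parts. The number of roots of type $\nu$ is the number of rearrangements of $\nu$.
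\end{enumerate}
\end{lemma}

\begin{proof}
Up to order, a point with at most $N$ distinct coordinates consists of $x_1,\dots,x_N$ repeated $\nu_1,\dots,\nu_N$ times, for some such $\nu$. By \eqref{V}, the homogeneous map $x\mapsto(\sum_i\nu_ix_i^j)_{j\le N}$ is finite and flat of degree $N!$. Put $c=\sum_i\nu_ix_i^m$ and
\[
P=\prod_{(\nu,x)}(A_m-c),\qquad Q=\operatorname{disc}_{A_m}(P)\prod_{(\nu,x)}\prod_{i\ne j}(x_i-x_j).
\]
Here $x$ runs, with multiplicity, over the fibre above $A'$ modulo the permutations preserving $\nu$. This gives (a), the degree bound and the count in (c).

For generic $A'$, the $x_i$ are distinct and separable over the field of $A'$. Write $\omega(u)=\prod_i(u-x_i)=u^N+\sum_{j\le N}y_ju^{j-1}$. The identity $\sum_i\nu_i\omega(x_i)\,dx_i=0$ reads
\[
\frac{dc}m+\sum_{j\le N}y_j\frac{dA_j}j=0 .
\]
So the function $c$ determines the set $\{x_i\}$. Then $n,A_1,\dots,A_{N-1}$ determine the $\nu_i$. Hence distinct pairs $(\nu,x)$ give distinct $c$, and $Q\ne0$.

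Finally let $Q(A')\ne0$. The variety $X'$ defined by the first $N$ equations is then smooth. At a critical point of $p_m$ on $X'$, the tangent space consists of the vectors whose sum over each block of equal coordinates is zero. The Hessian is $m\sum_i\omega'(a_i)\,da_i^2$, which is nondegenerate on this space.
\end{proof}

We call the line $\{A'\}\times\mathbb A^1$ \emph{good} if $Q(A')\ne0$. Its points are the $q$ subintervals of an interval $I(B;h+1)$.

At a root $A$ of type $\nu$ on a good line, $\fS_\nu$ acts on the vanishing cycle by its determinant on the tangent space, which is the sign character. So the space of vanishing cycles is $\Phi=\operatorname{Ind}_{\fS_\nu}^{\fS_n}\sgn$, and $\dim\Phi_\lambda=K_{\lambda'\nu}$. By Picard--Lefschetz theory \cite[XV]{SGA7}, there is an exact sequence
\begin{equation}\label{PL}
0\to H^d(\bar X_A)_\lambda\to E_\lambda\xrightarrow{\ \phi\ }\Phi_\lambda\to H^{d+1}(\bar X_A)_\lambda\to0,
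\end{equation}
the other groups $H^i(\bar X_A)_\lambda$ vanish, and the local monodromy is $\gamma=1\pm\phi^*\phi$. Thus $\gamma-1$ has rank $K_{\lambda'\nu}$ exactly when $\phi$ is onto. For odd $d$, the element $\gamma$ is unipotent. For even $d$, the map $\phi$ is onto, and $\gamma$ is an involution whose $(-1)$-eigenspace is definite of sign $(-1)^{d/2}$.

\begin{lemma}\label{lem:line}
\begin{enumerate}
\item[(a)] The local monodromies on a good line generate $\Gamma$.
\item[(b)] For $A\in U$ we have $\dim H_c^d(X_A)_\lambda\le s_{\lambda'}(1^N)$.
\item[(c)] In characteristic $p>n$, the geometric monodromy group is $G$, both on $U$ and on each good line. On a good line the sheaves are tame, with the same local monodromies as over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\{Q\ne0\}$ the map $U\to\C^N$ is a fibre bundle. Since $P$ is monic, the map has a continuous section over all of $\C^N$, obtained by taking $A_m$ large and positive. As $\C^N$ is simply connected, (a) follows.

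By homogeneity, $X_A$ is the Milnor fibre of the isolated complete intersection singularity $X_0$. Its middle homology is generated by the vanishing cycles on a good line \cite[Ch.~5, 7]{Lo}. The sum of $K_{\lambda'\nu}$ over the roots is at most $s_{\lambda'}(1^N)$, which gives (b).

For (c), lift $A'$ to the Witt ring $\mathcal O$ of $\overline{\mathbb F}_p$. The roots of $P$, together with $\infty$, form an \'etale divisor in $\mathbb P^1_{\mathcal O}$. The claims about the line follow from the tame specialization theorem \cite[\S8.17]{Ka1}. The monodromy on $U$ is no larger. Indeed $U_{\mathcal O}$ is normal and has a section, so $\pi_1(U_{\mathcal O})$ is a quotient of the geometric fundamental group in characteristic zero.
\end{proof}

\subsection{Mean squares}
The next computation is a form of Rodgers' theorem \cite{Ro}. The map $f\mapsto f^*=u^{\deg f}f(1/u)$ identifies the short intervals with the group $1+u\fq[u]$ modulo $u^{m+1}$. For a nontrivial character $\chi$ of this group, Weil's theorem gives
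\[
\sum_{f\text{ monic}}\chi(f^*)x^{\deg f}=\det(1-x\sqrt q\,\Theta_\chi).
\]
Here $\Theta_\chi$ is unitary of size at most $N$, with equality for primitive $\chi$. Compare the count preceding \eqref{dec} with the identity $\prod_ie_{\alpha_i}=\sum_\lambda K_{\lambda\alpha}s_{\lambda'}$. Since the Kostka matrix is invertible,
\[
\sum_A\EN_\lambda(A)\chi(A)=(-1)^nq^{n/2}s_{\lambda'}(\Theta_\chi).
\]
The same count shows that the sum is zero for trivial $\chi$. In particular $\EN_\lambda=0$ unless $\lambda$ is admissible.

By Katz \cite{Ka2}, for $p>5$ the primitive $\Theta_\chi$ equidistribute in $PU(N)$ as $q\to\infty$. Parseval's identity then gives, for admissible $\lambda$ and $\mu$,
\begin{equation}\label{orth}
q^{-n}\sum_{A\in\fq^m}\EN_\lambda(A)\EN_\mu(A)\longrightarrow\delta_{\lambda\mu}.
\end{equation}

\begin{lemma}\label{lem:irr}
The nonzero $E_\lambda$ are absolutely irreducible and pairwise non-isomorphic. On each of them, $\gamma-1$ has rank $K_{\lambda'\nu}$ for $\gamma$ of type $\nu$.
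\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}(b), only admissible $\lambda$ occur. Fix $p>\max(n,5)$ and let $q$ run through its powers. By \eqref{seq} and \cite{De2}, the part of \eqref{orth} with $A\in U$ is, up to $o(1)$, the normalized trace of Frobenius on $\Hom_G(E_\lambda,E_\mu)$. The upper limit of this trace is $\dim\Hom_G(E_\lambda,E_\mu)$.

For $\lambda=\mu$, positivity shows that this dimension is at most $1$. If $E_\lambda\ne0$, the trace equals $1$, so the points outside $U$ contribute $o(1)$. Cauchy's inequality now gives $\Hom_G(E_\lambda,E_\mu)=0$ for $\lambda\ne\mu$.

Suppose that $d$ is odd and $\phi$ is not onto for some type $\nu$. This then holds at all roots of type $\nu$, since they lie on one irreducible divisor. Taking $x\in\fq^N$ gives $\gg q^N$ such roots $A$ at which all the double points are rational. Frobenius acts on $\Phi$ by a scalar $\pm q^{(d+1)/2}$, so \eqref{PL} gives $\EN_\lambda(A)^2\gg q^{d+1}$. These points contribute $\gg1$ to \eqref{orth}, which forces $E_\lambda=0$.
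\end{proof}

\section{The Jacobian ring}\label{sec:Jac}

By \eqref{V}, the point $A=(0,\dots,0,1)$ lies in $U$. Put $\omega(u)=\sum_{j=1}^my_ju^{j-1}$. The Jacobian ring of $\bar X_A$ is
\[
\cR=\C[a,z,y]/\big(\omega(a_1),\dots,\omega(a_n),\ p_1,\dots,p_{m-1},\ p_m-z^m,\ y_mz^{m-1}\big).
\]
Give $a_i$ and $z$ weight $1$, and $y_j$ weight $-j$. Let $\cR_j$ be the part of degree $j$ in $y$ and of weight $\binom{m+1}2-n-1$. The theorem of Terasoma and Konno \cite{Te,Ko} gives
\begin{equation}\label{Jac}
H^{d-j,j}_{\rm prim}(\bar X_A)\cong\cR_j\otimes\sgn\qquad(0\le j\le d).
\end{equation}
It also says that the derivative of the period map in the direction $A_i$ is, up to a nonzero constant, multiplication by $y_iz^i$. The isomorphism is given by residues, so linear automorphisms act with an extra factor of their determinant. This explains the sign character. It also shows that, for $\zeta^m=1$, the map $z\mapsto\zeta z$ multiplies the class $z^iF(a,y)$ by $\zeta^{i+1}$.

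\begin{proposition}\label{prop:hodge}
Let $\lambda$ be admissible and $\beta=\beta(\lambda)$.
\begin{enumerate}
\item[(a)] If $\beta>0$, then $E_\lambda$ has a nonzero component of type $(d-j,j)$, where $j=\max\big(0,\lfloor\frac{d+1}2-\frac\beta{2m}\rfloor\big)$.
\item[(b)] If $d$ is even and $\beta\le m$, then $E_\lambda$ is purely of type $(d/2,d/2)$.
\item[(c)] If $\beta>0$ and $\lambda_1=N$, then $R_\lambda\ge\max(2,N-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We must find copies of $\sigma_{\lambda'}$ in $\cR_j$. In $\C[a]$ this representation first occurs in degree $e=\sum_i\binom{\lambda_i}2$. It occurs there once, and is generated by the product $v$ of Vandermonde determinants in blocks of sizes $\lambda_i$. Put
\[
\theta=e+n-\binom{m+1}2=\frac{m(d-1)-\beta}2 .
\]
Comparing weights, a copy in $\cR_j$ requires $mj\ge\theta+1$. In case (b) this forces $j\ge d/2$, and Hodge symmetry proves (b).

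Now set $y_m=1$ and $\deg y_j=m-j$. Let
\[
\cB=\C[a,y_1,\dots,y_N]/(\omega(a_1),\dots,\omega(a_n)),\qquad J=\cB/(p_1,\dots,p_N).
\]
Then $\cB$ is the $n$th tensor power of a free $\C[y]$-module with basis $1,u,\dots,u^{N-1}$. Since $\sum_ia_i\omega(a_i)=0$, we have $p_m=0$ in $J$. Hence $\cR$ maps to $J[z]/(z^{m-1})$. Suppose that
\begin{equation}\label{deg}
mj=\theta+b+i+1,\qquad0\le i\le m-2.
\end{equation}
Take a nonzero element of $J$ of degree $e+b$, represented by a polynomial with at most $j$ factors $y_l$ in each term. Multiplying by $z^i$ and homogenizing with $y_m$ gives a nonzero element of $\cR_j$.

(a) If $\theta<0$, use $vz^{-\theta-1}\in\cR_0$. It is nonzero because $X_A$ has points with distinct coordinates. If $\theta\ge0$, take $j=\lfloor\theta/m\rfloor+1$. When $m\nmid\theta$ use $v$, which is nonzero in $J$ because $\lambda_1\le N$ and its degree is minimal.

When $m\mid\theta$ use $y_Nv$, with $b=1$. If this vanished in $J$, then $y_Nv=cp_1v$ in $\cB$ for some constant $c$. Some row of $\lambda$ is shorter than $N$, so $p_1v\ne0$ modulo $(a_1^N,\dots,a_n^N)$. Setting $y_1=\dots=y_N=0$ gives $c=0$, which contradicts the freeness of $\cB$.

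(c) On vectors alternating in $a_1,\dots,a_N$, the $y_j$ act, up to sign, as the elementary symmetric functions of these variables. Such vectors generate $\sigma_{\lambda'}$. So the $\sigma_{\lambda'}$-isotypic part of $J$ is represented by polynomials in $a$ alone.

By \eqref{V}, $J$ is supported on $a=0$. If $\omega$ vanishes to order $M<N$ at $0$, the corresponding part of the fibre of $\cB$ is $(\C[u]/u^M)^{\otimes n}$, which does not contain $\sigma_{\lambda'}$. Thus $J_{\lambda'}$ is finite-dimensional. It follows that $p_1,\dots,p_N$ is a regular sequence on the free $\C[y]$-module $\cB_{\lambda'}$, and that $J_{\lambda'}$ has Hilbert series $s_{\lambda'}(1,x,\dots,x^{N-1})$. This is a shifted $\mathfrak{sl}_2$-character, so its coefficients are positive in all degrees from $e$ to $e+\beta$.

We have $\beta\ge N-1$ and $\theta=\sum_{i\ge2}\binom{\lambda_i+1}2-m>-m$. So \eqref{deg} has a solution with $0\le j\le d$ for all but at most one $b\in\{0,\dots,N-1\}$. The resulting classes have distinct nontrivial characters $\zeta^{i+1}$, whence $R_\lambda\ge N-1$. For $N=2$, a character of order $3$ is accompanied by its conjugate.
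\end{proof}

In particular $E_\lambda\ne0$ for every large $\lambda$. If $d$ is odd and $\lambda$ is small, then $R_\lambda$ is even and at most $s_{\lambda'}(1^N)=1$, so $E_\lambda=0$.

Let $d$ be even. For small $\lambda$, the form on $E_\lambda$ is definite, so the monodromy is finite. For large $\lambda$, part (a) gives $j<d/2$. Finite monodromy would make the Hodge decomposition flat, by the theorem of the fixed part \cite[\S4.1]{De1}, contrary to irreducibility. So the monodromy is infinite and the form is indefinite.

\section{The monodromy group}

\begin{theorem}\label{thm:mono}
We have $\fg=\bigoplus_{\lambda\ \mathrm{large}}\mathfrak{sp}(E_\lambda)$ for odd $d$, and $\fg=\bigoplus_{\lambda\ \mathrm{large}}\mathfrak{so}(E_\lambda)$ for even $d$.
\end{theorem}

The proof is by induction on $N$ with $d$ fixed. A superscript ``$-$'' refers to the objects attached to $(n-1,N-1)$.

\subsection{Removing a box}

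\begin{lemma}\label{lem:box}
Let $N\ge3$. There is a group $\Pi$, with a homomorphism to $\Gamma$ and a surjection onto $\Gamma^-$, such that for every $\lambda$ the semisimplification of $E_\lambda$ as a $\Pi$-module is
\[
\bigoplus_{\kappa\vdash n-1,\ \kappa\subset\lambda}E_\kappa^-\ \oplus\ (\text{a trivial module}).
\]
Here $E^-_{(n-1)}=0$.
\end{lemma}

\begin{proof}
Let $a$ be a singular point of $X_{(1,\dots,1)}$. Apply \eqref{V} to its nonzero coordinates together with the value $1$, which make at most $m$ distinct values. It follows that $a$ is a permutation of $(0,\dots,0,1)$.

Choose finitely many loops generating $\pi_1(U^-)$, and a closed ball $\mathbb B\subset\C^{m-1}$ containing them. Let $\Pi$ be the free group on these loops. For $B\in\mathbb B$, consider the fibre over
\[
(1+\epsilon B_1,\ \dots,\ 1+\epsilon^{m-1}B_{m-1},\ 1).
\]
Near $(0,\dots,0,1)$, solve $p_m=1$ for $a_n$. With $b=(a_1,\dots,a_{n-1})$, the remaining equations become
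\[
p_j(b)+O(|b|^m)=\epsilon^jB_j\qquad(1\le j<m).
\]
The cone $X_0^-$ is smooth away from its vertex. Rescaling by $|b|$ therefore shows the following, for $L$ large and $\eta$ small. In the region $\epsilon L\le|b|\le\eta$, these equations define a manifold transverse to the spheres. So for small $\epsilon$, the parts of the fibres outside the $n$ regions $|b|<\epsilon L$ form a fibre bundle over $\mathbb B$. This bundle is trivial.

Inside each region, replace $b$ by $\epsilon b$. As $\epsilon\to0$, the equations tend to those of $X_B^-\cap\{|b|\le L\}$, which is a deformation retract of $X_B^-$. Hence for small $\epsilon$ our loops give loops in $U$, and we obtain a map
\[
\operatorname{Ind}_{\fS_{n-1}}^{\fS_n}H_d(X_B^-)\longrightarrow H_d(\bar X_A).
\]
It commutes with $\Pi$ and $\fS_n$, and $\Pi$ acts trivially on its cokernel. It preserves intersection numbers, so its kernel lies in the radical. The radical of $H_d(X_B^-)$ comes from the boundary and has trivial monodromy. The quotient by the radical is $H^d_{\rm prim}(\bar X_B^-)$. The branching rule completes the proof.
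\end{proof}

In particular
\begin{equation}\label{ranks}
R_\lambda\ge\sum_{\kappa\subset\lambda}R_\kappa^-.
\end{equation}

\subsection{A single partition}
Let $\lambda$ be large and let $\fg_\lambda$ be the image of $\fg$ in $\mathfrak{gl}(E_\lambda)$. Call a semisimple endomorphism \emph{special} if its eigenvalues are $1,-1,0,\dots,0$. By a theorem of Kostant \cite[Theorem 1.2]{Ka1}, a complex semisimple Lie algebra which acts irreducibly and contains a special element is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. We first find an element of $\fg_\lambda$ with a special complex multiple.

\emph{Case 1: $\lambda_1=N$, or $\lambda_1=\lambda_2=N-1$.} In the first case take $\nu=\lambda'$. In the second take $\nu=(\lambda'_1,\dots,\lambda'_{N-2},\lambda'_{N-1}-1,1)$. Then $\nu$ has $N$ parts and $K_{\lambda'\nu}=1$. By Lemma~\ref{lem:irr}, the corresponding $\gamma-1$ has rank one.

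For odd $d$, this gives a nilpotent element of rank one in $\fg_\lambda$, and the Jacobson--Morozov theorem gives a special element.

For even $d$, the element $\gamma$ is the reflection in a vector $\delta$. It does not centralize $\fg_\lambda$. Otherwise $\fg_\lambda$ would kill $\delta$, and so would vanish by irreducibility. The $(-1)$-eigenspace of $\operatorname{Ad}\gamma$ on $\fg_\lambda$ is thus nonzero. It consists of elements $\delta\wedge w$ with $w\perp\delta$, and the trace form is nondegenerate on it. So it contains such an element with $w$ non-isotropic, and this has a special multiple.

\emph{Case 2: $\lambda_1\le N-1$ and $\lambda_2\le N-2$.} Here $N\ge3$. We can remove a box to obtain $\kappa$ with $\kappa_1\le N-2$, and this $\kappa$ is large. By induction, $\fg_\kappa^-$ is a full symplectic or indefinite orthogonal algebra, and it is a direct factor of $\fg^-$. By Lemma~\ref{lem:box} and Levi's theorem, it lifts to a subalgebra of $\fg$. Under this subalgebra, $E_\mu$ is the sum of $E_\kappa^-$ and a trivial module if $\kappa\subset\mu$, and is trivial otherwise. Hence
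\begin{equation}\label{Z}
\text{some $Z\in\fg$ is special on $E_\lambda$, and special or zero on every $E_\mu$.}
\end{equation}

It remains to show that $\fg_\lambda$ acts absolutely irreducibly. For odd $d$, the group $\Gamma$ is generated by unipotent elements. So $G$ is connected, and Lemma~\ref{lem:irr} applies.

For even $d$, decompose $E_\lambda\otimes\C$ into irreducible $\fg_\lambda$-modules. Our element has trace zero on each summand, so it is nonzero on exactly one, say $E'$. Thus $E'$ has multiplicity one and is isomorphic to its dual and to its complex conjugate. It is therefore real and nondegenerate, and $E_\lambda$ is the orthogonal sum of its $\Gamma$-translates. These translates are indefinite, since $E_\lambda$ is.

Suppose that a local monodromy $\gamma$ moved a translate $E''$. Then $\{w-\gamma w:w\in E''\}$ would be an indefinite subspace of the $(-1)$-eigenspace of $\gamma$, which is definite. So there is only one translate.

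By Kostant's theorem, $\fg_\lambda$ is $\mathfrak{sp}(E_\lambda)$ or $\mathfrak{so}(E_\lambda)$. In the second case $R_\lambda\ge3$, since $\fg_\lambda$ is nonzero and semisimple.

\subsection{Independence}
We first deal with $\mathfrak{so}_4$. We claim that if $d$ is even, $\lambda$ is large and $R_\lambda\le4$, then $K_{\lambda'\nu}=1$ for some $\nu$ with $N$ parts. This is known in Case 1. In Case 2 we have $R^-_\kappa\ge3$. Any other partition obtained by removing a box would have rank at least $2$, because it is either large or covered by Proposition~\ref{prop:hodge}(c). By \eqref{ranks}, there is no other such partition. Hence $K_{\lambda',(\nu,1)}=K_{\kappa'\nu}$, and the claim follows by induction.

A reflection exchanges the two factors of $\mathfrak{so}_4(\C)$. So in all cases $\fg_\lambda\otimes\C$ has no proper nonzero $\Gamma$-stable ideal.

Since the $\fg_\lambda$ are semisimple, it suffices to prove that $\fg\to\fg_\lambda\oplus\fg_\mu$ is onto for distinct large $\lambda,\mu$. If it is not, Goursat's lemma shows that its image is the graph of a $\Gamma$-equivariant isomorphism. Then $E_\mu\cong E_\lambda$ as $\fg$-modules, unless $\fg_\lambda\otimes\C=\mathfrak{so}_8$ and $E_\mu$ is a half-spin module.

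This exception cannot occur. In Case 1, the reflection exchanges the two half-spin modules, whereas $E_\mu$ is $\Gamma$-stable. In Case 2, the element $Z$ of \eqref{Z} would have eigenvalues $\pm\frac12$ on $E_\mu$.

So $E_\mu\cong E_\lambda\otimes\varepsilon$, where $\varepsilon:\Gamma\to\{\pm1\}$ is the character on the real line $\Hom_\fg(E_\lambda,E_\mu)$. By Lemma~\ref{lem:irr}, $\varepsilon(\gamma)=-1$ for some local monodromy $\gamma$. This is impossible for odd $d$, where $\gamma$ is unipotent.

For even $d$, apply the theorem of the fixed part on the double cover defined by $\varepsilon$. It shows that the line has Hodge type $(0,0)$. A generator of the line therefore multiplies the forms by a positive constant. It carries the $(+1)$-eigenspace of $\gamma$ in $E_\lambda$ to the $(-1)$-eigenspace in $E_\mu$. Both eigenspaces of $\gamma$ in $E_\lambda$ are thus definite of sign $(-1)^{d/2}$. But $E_\lambda$ is indefinite. This proves Theorem~\ref{thm:mono}. \qed

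\section{Matrix integrals}

\subsection{Proof of Theorem~\ref{thm:law}}
We have seen that $R_\lambda\ge2$ for large $\lambda$. For $\lambda_1=N$, part (a) is Proposition~\ref{prop:hodge}(c). Suppose that $2\le\lambda_1<N$. Take the first $\lambda_1+d+1$ boxes of $\lambda$, row by row. If they form a rectangle, move the last box to the next row. The result is a non-rectangular partition inside $\lambda$ with the same first row. Now apply \eqref{ranks} repeatedly, and then Proposition~\ref{prop:hodge}(c) with $N=\lambda_1$. This proves (a).

The Frobenius elements at points of $U(\fq)$, divided by $q^{d/2}$, preserve the forms. They lie in one coset $c_qG$ of the normalizer of $G$. For odd $d$, this coset is $G=\prod Sp(E_\lambda)$. For even $d$, the element $c_q$ has finite order modulo $G$. This follows from Theorem~\ref{thm:mono}, because a finite absolutely irreducible group has finite normalizer in the orthogonal group. Let $\cK_q$ be the intersection of $c_qG(\C)$ with a maximal compact subgroup of $\langle c_q,G(\C)\rangle$. This gives (b).

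Let $0\le c_\lambda\le s_\lambda(1^k)$ be integers and $W=\bigoplus E_\lambda^{\oplus c_\lambda}$. By Lemma~\ref{lem:line}(b) and the dual Cauchy identity, for $A\in U$,
\begin{equation}\label{size}
\sum_\lambda c_\lambda\dim H^d_c(X_A)_\lambda\le\binom{kN}n\le2^{kN}.
\end{equation}
On a good line, $W^{\otimes r}$ is tame and has fewer than $2^n$ finite singular points. So its $H^1_c$ has dimension at most $2^{n+rkN}$. The normalized trace on its $H^2_c$ is the trace of $c_q$ on the $G$-invariants, which is the integral of its character over $\cK_q$. The trace formula and Deligne's bound \cite{De2} give
\begin{equation}\label{local}
\frac1q\sum_{\substack{A_m\in\fq\\P(A)\ne0}}\Big(\sum_\lambda c_\lambda\frac{\EN_\lambda(A)}{\sqrt H}\Big)^r
=\int_{\cK_q}\Big(\sum_\lambda c_\lambda\tr g_\lambda\Big)^rdg+O\Big(\frac{2^{(k+1)rn}}{\sqrt q}\Big).
\end{equation}
Here the term $H^{d-1}(Y)$ in \eqref{seq} has weight $d-1$ and goes into the error. The sign $(-1)^d$ is harmless, since $-1\in G$ for odd $d$.

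Take $c_\lambda=s_\lambda(1^k)$. At a root of $P$ where all the maps $\phi$ are onto, \eqref{PL} and \eqref{size} give $|\Delta_k|\le2^{kN}\sqrt H$. These roots may therefore be added to the sum. By Lemma~\ref{lem:irr} and Section~\ref{sec:Jac}, $\phi$ fails to be onto only if $d$ is odd, $\lambda=(N^j)$ and $\nu=(j^N)$. There is exactly one root of that type. Finally, by Lemma~\ref{lem:disc}(b), the lines that are not good have density at most $n^24^n/q$. This proves (c). \qed

\begin{remark}\label{rem:div}
Let $h$ be even and $n=jN$ with $j\le k$. At the omitted root, $H^{d+1}(\bar X_A)_{(N^j)}$ is one-dimensional of weight $d+1$, so $|\Delta_k|\gg\sqrt{qH}$. These intervals have density $\sim1/q$. Hence the fourth moment over $\EM_n$ is $\gg qH^2$.
\end{remark}

\subsection{Evaluation of the integral}
For $r<R$, the invariants of $\USp(R)$ or $\SO(R)$ in the $r$th tensor power of the standard representation have a basis indexed by the pairings of $r$ points. In the orthogonal case they are also invariant under $O(R)$. So $\tr g$ has $r$th moment $\mom_r$ on $\USp(R)$ and on each component of $O(R)$; compare \cite{DS}.

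If $s_\lambda(1^k)\ne0$, then $\lambda_1\ge n/k$. On each component of $\cK_q$, the $g_\lambda$ with $\lambda$ large are independent. Hence for $r<n/k-1$,
\begin{equation}\label{wick}
\int_{\cK_q}\Big(\sum_{\lambda\ \rm large}s_\lambda(1^k)\tr g_\lambda\Big)^rdg
=\mom_r\Big(\sum_{\lambda\ \rm large}s_\lambda(1^k)^2\Big)^{r/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gauss}}
Discard the points with $P(A)Q(A')=0$, which have density $o(1)$. Since $N\to\infty$, there is at most one small partition $\lambda$. If it exists, then $|n-jN|\le1$ for some $j$, and $N+2\le n\le kN-2$ forces $2\le j\le k-1$.

By \cite[Theorem 1.5]{KRRR}, $I_k(n;N)=\gamma_k(n/N)N^{k^2-1}+O_k(N^{k^2-2})$, where $\gamma_k$ is continuous and positive on $(0,k)$. Weyl's dimension formula gives $s_\lambda(1^k)^2\ll_k N^{k^2-k}=o(I_k(n;N))$. By \eqref{local} with $r=2$ and irreducibility, the small partition contributes $o(H I_k(n;N))$ in mean square to \eqref{dec}.

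By \eqref{Ik}, \eqref{local} and \eqref{wick}, the $r$th moment of the rest of $\Delta_k/\sqrt{HI_k(n;N)}$ tends to $\mom_r$ for every $r$. The method of moments finishes the proof. \qed

\section{Intervals with large values}

By \cite[Proposition 2.5]{Sa}, for $d\ge2$ and every $A$ we have $H_c^i(X_A)_\lambda=0$ when $i\ge d+2$. Let $D$ be the constructible set of $A$ such that $H_c^{d+1}(X_A)_\lambda\ne0$ for some $\lambda\ne(n)$. Then
\begin{equation}\label{point}
\Delta_k\ll_{k,n}\sqrt{qH}\ \text{ on }D,\qquad\Delta_k\ll_{k,n}\sqrt H\ \text{ off }D.
\end{equation}

\begin{proposition}\label{prop:codim}
Let $c\ge1$ and $n\le kN$. If $n$ is at distance at least $4c(k+2)^2$ from every multiple of $N$, then $D(\C)$ has codimension greater than $c$.
\end{proposition}

\subsection{A lemma on polynomial ideals}
For $M\ge1$, write $n=jM+\rho$ with $0\le\rho<M$, and put
\[
T(n,M)=j\binom M2+\binom\rho2=\frac{n(M-1)-\rho(M-\rho)}2 .
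\]
This is nondecreasing in $n$. We need the following fact.
\begin{equation}\label{GP}
\C[a]/(a_1^M,\dots,a_n^M,p_1,\dots,p_{M-1})\text{ vanishes in degrees}>T(n,M).
\end{equation}
To see this, recall the Tanisaki ideal of a partition $\mu\vdash n$. It is generated by the elementary symmetric functions $e_l$ of any $n-s$ of the variables, for $l>\mu_1+\dots+\mu_s-s$. The quotient by it has top degree $\sum_i\binom{\mu_i}2$ \cite{Ta,GP}. In the ring \eqref{GP}, all symmetric functions of positive degree vanish. So $e_l$ of $n-s$ variables is, up to sign, the complete symmetric function of degree $l$ in the other $s$ variables. This vanishes for $l>s(M-1)$. Taking $\mu=(M^j,\rho)$ gives \eqref{GP}.

\begin{lemma}\label{lem:ideal}
Let $0\le w_1<\dots<w_s=M$, with $1\le M\le m$. Let $\fa\subset\C[a]$ be the ideal generated by $p_1,\dots,p_m$ and the $s\times s$ minors of $(a_i^{w_j})$. Then $\fa$ contains every form of degree greater than $T(n,M)+2(s-1)n$.
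\end{lemma}

\begin{proof}
Given $e_1\ge\dots\ge e_s\ge M$, put $u_j=e_j-w_j$. For any indices $i_1,\dots,i_s$,
\begin{equation}\label{rel}
\sum_{\pi\in\fS_s}\sgn(\pi)\prod_{j=1}^sa_{i_j}^{u_j+w_{\pi(j)}}\in\fa .
\end{equation}
The $u_j$ strictly decrease and the $w_j$ strictly increase. So the exponents in each term with $\pi\ne1$ have a larger sum of squares than $e_1,\dots,e_s$.

Suppose that all $e_j>m$, and sum \eqref{rel} over the indices. Modulo $\fa$, this expresses $p_{e_1}\cdots p_{e_s}$ through products of $s$ power sums of positive degree, with a larger sum of squares. Each such product either lies in $\fa$ or again has all its indices above $m$. By descending induction, every product of $s$ power sums of positive degree lies in $\fa$. Each $a_i^n$ lies in the ideal generated by the power sums. It follows that $\fa$ contains every monomial in $s-1$ variables of degree greater than $2(s-1)n$.

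Now take a monomial of degree greater than $T(n,M)+2(s-1)n$. Number the variables so that its exponents satisfy $e_1\ge\dots\ge e_n$. We use descending induction on the lexicographically ordered triple
\[
\Big(e_1+\dots+e_{s-1},\ e_s,\ \sum_ie_i^2\Big).
\]

If $e_s\ge M$, apply \eqref{rel} to the first $s$ variables. In each new term, the sum of the first $s-1$ exponents grows by $M-w_{\pi(s)}\ge0$. If the first entry of the triple is unchanged, then so is the second, and the third increases.

Let $e_s<M$. We may assume $e_1+\dots+e_{s-1}\le2(s-1)n$. The part of the monomial in $b=(a_s,\dots,a_n)$ then has degree greater than $T(n,M)$. By \eqref{GP}, it is a sum of multiples, in $\C[b]$, of the $b_i^M$ and of the $p_j(b)$ with $j<M$. Since $p_j(b)\equiv-p_j(a_1,\dots,a_{s-1})$, terms of the second kind increase the first entry of the triple. Terms of the first kind either increase the first entry, or preserve it and increase the second.
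\end{proof}

\subsection{Proof of Proposition~\ref{prop:codim}}
A superscript ``$+$'' refers to the same $n$ and $m+1$ equations. The varieties $X^+$ have dimension $d-1$, which is at least $2$ by hypothesis. Suppose that $D$ has codimension at most $c$.

\emph{Step 1: invariant classes.} Let $A\in D$. The group $H_c^{d+1}(X_A)_\lambda=H^{d+1}(\bar X_A)_\lambda$ is pure of weight $d+1$. Indeed, above the middle degree, the cohomology of a variety with isolated singularities agrees with its intersection cohomology.

Consider $p_{m+1}:X_A\to\mathbb A^1$. Its fibres are the $X^+_{(A,u)}$, and by Lemma~\ref{lem:disc}(a) all but finitely many are smooth. The $\lambda$-part of their compactly supported cohomology has finite support in degree $d$, and vanishes in higher degrees. By the Leray spectral sequence, $H_c^{d+1}(X_A)_\lambda$ is a quotient of the Tate-twisted coinvariants of $H_c^{d-1}(X^+_{(A,u)})_\lambda$. By purity and \eqref{seq}, $E^+_\lambda$ has nonzero coinvariants on this line for some $\lambda$.

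So the space $V_A$ of monodromy invariants in $H^{d-1}_{\rm prim}(\bar X^+_{(A,u)},\mathbb Q)$ is nonzero. By the theorem of the fixed part, it is a sub-Hodge structure independent of $u$.

\emph{Step 2: passing to the symmetric fibre.} Write $\xi\cdot A=(\xi^jA_j)_j$. The set $D$ is stable under this action, and $a\mapsto\xi a$ identifies $\bar X^+_{(A,\xi^{-m-1})}$ with $\bar X^+_{(\xi\cdot A,1)}$. Choose a polydisc $\mathbb B\subset\C^m$ about $0$ with $\mathbb B\times\{1\}\subset U^+$, and trivialize the cohomology over it.

For $A\in D\cap\mathbb B$, the space $V_A$ has the same Hodge decomposition at all points $(\xi\cdot A,1)$ with $|\xi|\le1$, including $\xi=0$. As $\xi$ runs from $1$ to $\zeta=e^{2\pi i/(m+1)}$, the point $u=\xi^{-m-1}$ describes a loop. So $V_A$ is fixed pointwise by the automorphism $a\mapsto\zeta a$ of $\bar X^+_{(0,1)}$.

There are only countably many possible spaces $V_A$. In each choose a nonzero complex class $w$ of type $(l,d-1-l)$ at the origin, with $l\ge(d-1)/2$. The analytic sets
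\[
\{A\in\mathbb B:w\in F^l\text{ at }(\xi\cdot A,1)\text{ for all }|\xi|\le1\}
\]
cover $D\cap\mathbb B$, so one of them has codimension at most $c$ at some point. This set is stable under contraction, so the same holds at the origin. For the same reason, its Zariski tangent space at the origin is spanned by coordinate vectors.

We conclude that the derivative of the period map in the direction $A_j$ kills $w$, for all $j\le m$ outside a set $S$ with $|S|\le c$. These derivatives are skew-adjoint. In terms of \eqref{Jac}, $w$ is therefore orthogonal to
\[
\mathcal I=\sum_{j\le m,\ j\notin S}y_jz^j\,\cR^+_{l-1}\subset\cR_l^+ .
\]
But $w$ pairs nontrivially with the $\zeta$-invariant part of $\cR_l^+$. We obtain a contradiction by showing that this part lies in $\mathcal I$.

\emph{Step 3: the computation.} In $\cR^+$ we have $z^{m+1}=p_{m+1}$ and $y_{m+1}z^m=0$. So the invariant part is spanned by the elements
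\[
z^m\,y_{i_1}\cdots y_{i_l}\,F(a),\qquad i_1\le\dots\le i_l\le m,
\]
where $\deg F=\binom{m+1}2-n+i_1+\dots+i_l$. If some index lies outside $S$, the element lies in $\mathcal I$, since $z^j$ divides $z^m$.

Write $S=\{j_1<j_2<\cdots\}$. Modulo $\mathcal I$, we may use the relations
\[
p_1=\dots=p_m=0,\qquad\sum_{j\in S}y_ja_i^{j-1}=0\quad(1\le i\le n).
\]
Let $i_1=j_s$, and let $\fa$ be the ideal of Lemma~\ref{lem:ideal} for the exponents $j_1-1,\dots,j_s-1=M$. By Cramer's rule, $y_{j_s}$ times any of the minors is a $\C[a]$-combination of the $y_j$ with $j\in S$ and $j>j_s$. So if $F\in\fa$, the element is a combination of elements with larger $i_1+\dots+i_l$, and descending induction finishes the proof.

It remains to check that $F\in\fa$. If $M=0$, then $\fa$ is the unit ideal. Otherwise $1\le M\le N$, and $l\ge(d-1)/2$ gives
\[
\deg F\ge\frac{n(M-1)+(N+2)(N-M)}2 .
\]
By Lemma~\ref{lem:ideal}, it suffices to prove that
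\begin{equation}\label{margin}
(N+2)(N-M)+\rho(M-\rho)\ge4cn,
\end{equation}
where $\rho$ is the residue of $n$ modulo $M$. This is clear if $N-M\ge4ck$. If not, then $(k+1)(N-M)<4ck(k+1)\le N$, so $n\le kN\le(k+1)M$. The multiple of $M$ nearest to $n$ is thus within $4ck(k+1)$ of a multiple of $N$. Hence
\[
\min(\rho,M-\rho)\ge4c(k+2)^2-4ck(k+1)\ge8c(k+1).
\]
This gives $\rho(M-\rho)\ge4c(k+1)M\ge4cn$, which proves \eqref{margin}. \qed

\subsection{Proof of Theorem~\ref{thm:moments}}
The hypothesis implies that every admissible partition is large and that $r<n/k-1$. By Theorem~\ref{thm:law}, \eqref{wick} and \eqref{Ik}, the good lines contribute the stated main term and error.

The other lines have density $O_n(1/q)$. By \eqref{point}, their points outside $D$ contribute $O(H^{r/2}/q)$.

Apply Proposition~\ref{prop:codim} with $c=\lfloor r/2\rfloor$. The set $D$ is constructible over $\Z[1/n!]$. So for $p>p_0(n)$, its points have density $O_n(q^{-c-1})$ in $\fq^m$. By \eqref{point}, they contribute
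\[
O\big(q^{-c-1}(qH)^{r/2}\big)=O\big(H^{r/2}q^{-1/2}\big).
\]
This completes the proof. \qed

\end{document}
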